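# Singular fibres of Hermitian Lax systems and the $A_N$ conjecture for the Tavis–Cummings model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine every fibre of the integrable system on Hermitian matrix polynomials with regular leading coefficient. Each fibre is homeomorphic to a torus times the local compactified Jacobians of the singularities of the spectral curve over the upper half-plane. No non-degeneracy or irreducibility is assumed. When the curve has no real singular point, we also give a real-analytic normal form of the integral map at every point of the fibre. It follows that every plane curve singularity occurs in a Gaudin magnet on a compact phase space. For the Tavis–Cummings model we prove, for all $N$, the conjecture of Efstathiou, Gutierrez-Guillen, Mardešić and Sugny that $N$ equal spins can produce an $A_N$ singularity. We find exactly which spin lengths allow this, and compute the singular fibre, the normal form and the monodromy group.

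## 1. Introduction

### 1.1 Previous results

Non-degenerate singularities of integrable Hamiltonian systems are well understood. Locally they are products of elliptic, hyperbolic and focus-focus blocks (Vey, Eliasson). Under a non-splitting condition, their fibres are products up to a finite covering (Zung [Z]). There is no comparable theory of degenerate singularities.

For systems on matrix polynomials, the following was known.

- **Smooth spectral curves.** Complex fibres are open subsets of generalized Jacobians [B, G], and Hermitian fibres are real tori [Du, V]. The characteristic polynomials of Hermitian matrix polynomials are also known [HV, Ha].
- **Nodal spectral curves.** Izosimov proved that these give non-degenerate singularities [I1], and described the complex fibres [I2]. In [I1] he conjectured that degenerate singularities can be described by singularities of plane curves, and posed the problem of constructing the correspondence.
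- **More degenerate curves over $\mathbb C$.** There are descriptions of particular fibres, such as [IVY], and the product formula for compactified Jacobians and Hitchin fibres [L, N].
- **The Tavis–Cummings model.** Babelon and Douçot treated the non-degenerate equilibria, the bifurcation diagrams for $N\le2$ spins, and focus-focus fibres of maximal index [BD1, BD2]. Efstathiou, Gutierrez-Guillen, Mardešić and Sugny [EGMS] found a complex $A_2$ singularity for $N=2$, with fibre $S^2\times S^1$. They conjectured that $A_N$ occurs for every $N$. They note that for $N\ge3$ no explicit integrable system with compact fibres and an $A_N$ singularity was known.

We construct Izosimov's correspondence for the Hermitian real form, and then prove the conjecture of [EGMS].

### 1.2 The general theorems

Fix $n\ge2$, $d\ge1$ and $J=\operatorname{diag}(J_1,\dots,J_n)$ with distinct real entries. Put
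$$\mathcal P=\{L(\lambda)=J\lambda^d+L_{d-1}\lambda^{d-1}+\dots+L_0:\ L_j\text{ Hermitian}\},\qquad \chi(L)=\det(\mu-L(\lambda)).$$
Give $\lambda,\mu$ the weights $1,d$. Then $\chi$ takes values in the affine space $\mathcal B$ of real polynomials
$$f=\prod_i(\mu-J_i\lambda^d)+(\text{terms of weight}<nd).$$
Call $f$ *hyperbolic* if $f(\lambda,\cdot)$ has only real roots for every real $\lambda$. The spectral curve $C_f=\{f=0\}\subset\mathbb C^2$ is always reduced. Let $\operatorname{Sing}^+C_f$ be the set of its singular points with $\lambda$ in the open upper half-plane $\mathbb H$. The *spectral sheaf* of $L$ is $\mathcal M_L=\operatorname{coker}(\mu-L)$, a sheaf on $C_{\chi(L)}$.

Many integrable systems have the form $\chi:M\to\mathcal B_0$, where $\mathcal B_0\subset\mathcal B$ is an affine subspace and $M=\chi^{-1}(\mathcal B_0)$. For example, choose distinct real numbers $\epsilon_1,\dots,\epsilon_d$ and write
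$$\frac{L(\lambda)}{\prod_j(\lambda-\epsilon_j)}=J+\sum_j\frac{X_j}{\lambda-\epsilon_j}.$$
Fixing the polynomials $f(\epsilon_j,\cdot)$ fixes the spectra of the $X_j$. This gives the $U(n)$ Gaudin magnet in the external field $J$, on a product of coadjoint orbits. For $d=1$ it is the Mishchenko–Fomenko argument shift system.

Call $M$ *clean* if it is a submanifold with $T_LM=(d\chi_L)^{-1}(T\mathcal B_0)$ everywhere. Examples are $\mathcal P$ itself and Gaudin magnets whose $X_j$ have simple spectrum.

Let $(C,p)$ be a reduced plane curve germ, with local ring $\mathcal O$ and normalization $\widetilde{\mathcal O}=\prod_q\mathbb C\{t_q\}$, where $q$ runs over the branches. Put $\delta_p=\dim\widetilde{\mathcal O}/\mathcal O$. A *fractional ideal* is a finitely generated $\mathcal O$-submodule of the total ring of fractions that contains a non-zero-divisor. Let $X_p$ be the set of fractional ideals. It is the increasing union of the projective varieties
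$$X_p(l)=\{I:\ t^l\widetilde{\mathcal O}\subset I\subset t^{-l}\widetilde{\mathcal O}\},$$
and we give it the limit of their classical topologies. The lattice of integer vectors $\nu=(\nu_q)$ acts by multiplication by $t^\nu=(t_q^{\nu_q})_q$. The quotient $\mathcal J(C,p)$ is the *local compactified Jacobian*.

This space is compact, of complex dimension $\delta_p$. It is connected, because the principal ideals are dense [R]. We write $A_m$ for the germ $y^2=x^{m+1}$. Then $\mathcal J(A_0)$ is a point, $\mathcal J(A_1)$ is a pinched torus, and $\mathcal J(A_2)\cong S^2$.

**Theorem A (all fibres).** *The fibre $\chi^{-1}(f)$ is non-empty exactly when $f$ is hyperbolic. In that case there is a homeomorphism*
$$\chi^{-1}(f)\ \cong\ (S^1)^r\times\prod_{p\in\operatorname{Sing}^+C_f}\mathcal J(C_f,p),\qquad r=\frac{dn(n-1)}2-\sum_{p\in\operatorname{Sing}C_f}\delta_p .$$
*In particular, all fibres are connected. Moreover, for any fractional ideals $I_p$, $p\in\operatorname{Sing}^+C_f$, some $L$ in the fibre has $\mathcal M_{L,p}\cong I_p$ for all these $p$.*

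The non-emptiness criterion is known, and we obtain it along the way. The new assertion is the direct product decomposition for arbitrary singularities.

For the local theorem, consider the relative Hilbert scheme
$$\mathcal H_k=\{(Z',f')\in\operatorname{Hilb}^k(\mathbb C^2)\times\mathcal B_0:\ Z'\subset C_{f'}\}.$$
For $k=1$ this is the total space of the family of spectral curves.

**Theorem B (local normal form).** *Let $M$ be clean, let $L\in M$, and suppose that the curve of $f=\chi(L)$ has no real singular point. Choose a finite subscheme $Z\subset C_f$, supported in $\operatorname{Sing}^+C_f$, whose ideal in $\mathcal O_{C_f,p}$ is isomorphic to $\mathcal M_{L,p}$ at every $p\in\operatorname{Sing}^+C_f$. Such a $Z$ exists; let $k$ be its length.*

*Then $\mathcal H_k$ is a real-analytic manifold near $(Z,f)$. For some $\alpha,\beta\ge0$ there is a real-analytic isomorphism of germs*
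$$(M,L)\times(\mathbb R^\alpha,0)\ \cong\ (\mathcal H_k,(Z,f))\times(\mathbb R^\beta,0)$$
*that carries $\chi$ to the projection onto $\mathcal B_0$. If $\dim M\ge\dim\mathcal H_k$, one can take $\alpha=0$.*

**Corollary C (universality).** *Let $(C,p)$ be a reduced plane curve singularity of multiplicity $n\ge2$. Some $U(n)$ Gaudin magnet on a product of complete flag manifolds has a fibre with $\mathcal J(C,p)$ as a direct factor. Near some point of this fibre, the integral map is real-analytically a family of curves deforming $(C,p)$, times a trivial factor.*

### 1.3 The Tavis–Cummings model

The phase space consists of an oscillator $(q,p)\in\mathbb R^2$ and spins $u_1,\dots,u_N\in\mathbb R^3$ of lengths $s_j>0$. In [EGMS] all $s_j$ equal $1$. The parameters are a coupling $g\ne0$, a cavity frequency $\omega$, and spin frequencies $\omega+\epsilon_j$ with $\epsilon_1<\dots<\epsilon_N$. The integral map is $F=(H_1,\dots,H_N,K)$, where
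$$H_j=\epsilon_ju_{j3}+\sqrt2g(qu_{j1}-pu_{j2})+2g^2\sum_{k\ne j}\frac{u_j\cdot u_k}{\epsilon_j-\epsilon_k},\qquad K=\sum_ju_{j3}+\frac{p^2+q^2}2 .$$
The Hamiltonian is $\sum H_j+\omega K$. Put $P=\prod(\lambda-\epsilon_j)$. We identify a value of $F$ with the monic polynomial
$$Q=P^2\Big(\lambda^2+4g^2K+4g^2\sum_j\frac{H_j}{\lambda-\epsilon_j}+4g^4\sum_j\frac{s_j^2}{(\lambda-\epsilon_j)^2}\Big).\tag{1}$$
Up to a constant factor and an affine change of $\lambda$, this is the spectral polynomial $Q_{2N+2}$ of [EGMS].

**Theorem D.** *For all $N$ and all parameters, the image of $F$ is the convex set $\{Q\ge0\text{ on }\mathbb R\}$. The critical values are exactly the $Q$ in this set that have a multiple root. If the roots of $Q$ in $\mathbb H$ have multiplicities $m_1,\dots,m_l$, and $r$ of these numbers are odd, then*
$$F^{-1}(Q)\cong(S^1)^r\times\mathcal J(A_{m_1-1})\times\dots\times\mathcal J(A_{m_l-1}).$$

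Proposition 4 below gives an explicit analytic normal form at every point over the interior of the image.

**Theorem E (the $A_N$ conjecture).** *Fix $N\ge1$, $g$, $\omega$ and $s_1,\dots,s_N$.*

1. *There exist $\epsilon_1<\dots<\epsilon_N$ and $a\in\mathbb H$ such that $Q_*=(\lambda-a)^{N+1}(\lambda-\bar a)^{N+1}$ is a value of $F$ if and only if*
$$s_j=h_{j-1}+h_j\quad(1\le j\le N)\qquad\text{for some }h_0,\dots,h_N>0.\tag{2}$$
*This holds for equal spins. Under (2), every partition of $N+1$ occurs as $(m_1,\dots,m_l)$ for suitable $\epsilon_j$.*

2. *The fibre over $Q_*$ is homeomorphic to $\mathcal J(A_N)$ for odd $N$, and to $S^1\times\mathcal J(A_N)$ for even $N$. It has points of every even corank $\le N+1$. At each point of corank $2$, the germ of $F$ is equivalent, by homeomorphisms of source and target, to*
$$(x,y,c_1,\dots,c_{\lfloor N/2\rfloor},w)\longmapsto\Big(y^2-x^{N+1}-\sum_{1\le j\le N/2}c_jx^j,\ c_1,\dots,c_{\lfloor N/2\rfloor}\Big).$$
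*Here $x,y\in\mathbb C$, $w\in\mathbb R^{N-1}$, $c_j\in\mathbb C$ for $j<N/2$, and $c_{N/2}\in\mathbb R$ if $N$ is even.*

3. *If $Q_*$ is a value of $F$, the Hamiltonian monodromy group is the full image of the braid group $B_{N+1}$ under the Burau representation at $-1$. That is, in a suitable basis of $H^1$ of a regular fibre, it is generated by*
$$I_{j-1}\oplus\begin{pmatrix}2&-1\\1&0\end{pmatrix}\oplus I_{N-j},\qquad1\le j\le N.$$
*Loops in an arbitrarily small neighbourhood of $Q_*$ already generate it.*

For example, take three unit spins with $\epsilon_j=0,\pm(2-\sqrt2)|g|$. Then $Q_*=(\lambda^2+2(\sqrt2-1)g^2)^4$ is a value of type $A_3$.

**Scope and sources.** The equivalences above are topological or real-analytic. We do not claim that they are symplectic. Theorem A allows real singular points of the curve, while Theorem B does not.

The proof of Theorem A combines the idea of the product formula [L, N] with flat unitary bundles on bordered surfaces, as used in [AD, V]. Theorem B is a real counterpart of results on Abel maps and deformations of sheaves [AK, FGS]. The computation of monodromy from a spectral curve follows the approach of [Au].

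## 2. Proof of Theorem A

Hermitian matrices have real spectrum, so hyperbolicity is necessary. Fix a hyperbolic $f$.

### 2.1 The upper half of the spectral curve

Let $\widetilde C$ be the compact Riemann surface, possibly disconnected, that normalizes $C_f$. Let $\pi=\lambda:\widetilde C\to\mathbb P^1$. The fibre $D=\pi^{-1}(\infty)$ consists of $n$ points $\infty_i$, at which $\mu/\lambda^d=J_i$. The map $\pi$ is also unramified over $\mathbb R$. Indeed, a Puiseux series all of whose determinations are real on both sides of a real point has only integer exponents.

Let $\Delta\subset\mathbb P^1$ be the closure of $\mathbb H$, and put $\Sigma=\pi^{-1}(\Delta)$. This is a bordered Riemann surface, and each of its components meets $D$. So $H_1(\Sigma,D;\mathbb Z)$ is free. By Riemann–Hurwitz, its rank $r$ is the total ramification of $\pi$ over $\mathbb H$.

The discriminant of $f$ in $\mu$ has degree $dn(n-1)$. Counting its zeros shows that this degree equals $2r+2\sum\delta_p$. So $r$ is the number in the theorem.

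The $r$-dimensional torus
$$T=H^1(\Sigma,D;U(1))$$
classifies flat unitary line bundles $\ell$ on $\Sigma$ with a *framing*, that is, a unit vector $v_i$ at each $\infty_i$. We extend these bundles to a small collar beyond $\partial\Sigma$.

Let $S\subset\Sigma$ be the preimage of $\operatorname{Sing}^+C_f$. Fix a path from $D$ to each $q\in S$. Parallel transport of the framing then trivializes every $\ell\in T$ near $S$, compatibly with tensor products.

Put $X=\prod X_p$ and $X(l)=\prod X_p(l)$, with products over $\operatorname{Sing}^+C_f$, and put $\Lambda=\mathbb Z^S$. Choose $l_0$ with $t^{l_0}\widetilde{\mathcal O}\subset\mathcal O$ at each $p$. If $I\widetilde{\mathcal O}=t^\nu\widetilde{\mathcal O}$, then $t^{\nu+l_0}\widetilde{\mathcal O}\subset I\subset t^\nu\widetilde{\mathcal O}$. Hence the translates $t^\nu X(l_0)$ cover $X$. Each $X(l)$ meets only finitely many of them. It follows that $X$ is locally compact, and that every point has a neighbourhood inside some $X(l)$.

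### 2.2 A map $\Phi:X\times T\to\chi^{-1}(f)$

Given $(I,\ell)$, consider meromorphic sections of $\ell$ that are holomorphic off $S$ and whose germs over each $p\in\operatorname{Sing}^+C_f$ lie in $I_p$. Their direct image under $\pi$ is a coherent torsion-free sheaf $\mathcal E$ of rank $n$ on a disc containing $\Delta$. It is therefore a trivial holomorphic vector bundle. Over $\partial\Delta$ it carries the Hermitian metric $\sum_{\pi(q)=\lambda}|e(q)|^2$.

**Lemma 1.** *The bundle $\mathcal E$ has a unique holomorphic frame $e=(e_1,\dots,e_n)$ near $\Delta$ that is orthonormal on $\partial\Delta$ and satisfies $e_j(\infty_i)=\delta_{ij}v_i$.*

*Proof.* Every smooth loop in $GL_n(\mathbb C)$ is a unitary loop times the boundary value of a holomorphic map from the disc to $GL_n(\mathbb C)$ [PS, Theorem 8.1.1]. Apply this to $h^{1/2}$, where $h$ is the Gram matrix of any holomorphic frame. We get $h=\gamma^\dagger\gamma$ with $\gamma$ holomorphic and invertible.

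Since $h$ is real-analytic, the identity $\gamma=(\gamma^\dagger)^{-1}h$ continues $\gamma$ across the boundary. Multiplying the frame by $\gamma^{-1}$ makes it orthonormal.

Two such frames differ by an invertible holomorphic matrix that is unitary on the boundary. By the maximum principle, this matrix and its inverse are contractions. So it is unitary everywhere, hence constant. The condition at $\infty$ fixes the constant. ∎

Regard $e$ as a row vector, and define $L$ by
$$\mu e=eL(\lambda).$$
Multiplication by $\mu$ preserves $\mathcal E$ away from $\infty$, so $L$ is holomorphic there.

Locally, away from branch points, let $q_i(\lambda)$ be the sheets of $\pi$. Put $E=(e_j(q_i(\lambda)))_{ij}$, using flat unit trivializations of $\ell$. Then
$$L=E^{-1}\operatorname{diag}(\mu(q_i))E,$$
and $E$ is unitary on $\partial\Delta$. Thus $L$ is Hermitian on $\mathbb R$, and $L/\lambda^d\to J$ at infinity. By Schwarz reflection and Liouville's theorem, $L\in\mathcal P$. Clearly $\chi(L)=f$.

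Set $\Phi(I,\ell)=L$. The sheaf $\mathcal M_L$ is the free rank $n$ module over functions of $\lambda$, with $\mu$ acting as $L$. So the frame gives $\mathcal M_{L,p}\cong I_p$. This proves non-emptiness and the last assertion of Theorem A.

### 2.3 The map $\Phi$ is onto

Let $L\in\chi^{-1}(f)$. Its left eigenlines extend to a line subbundle of $\widetilde C\times\mathbb C^n$. Line bundles on open Riemann surfaces are trivial. So there is a nowhere zero holomorphic row vector $e$ near $\Sigma$ with $eL=\mu e$.

Let $u$ be the harmonic function on $\Sigma$ with boundary values $\log\|e\|$. The trivial line bundle with norm $\exp(-u)|\cdot|$ is a flat unitary bundle $\ell$. Regard the $e_j$ as its sections. The vector $e(\infty_i)$ is an eigenvector of $J$, so only its $i$-th entry is non-zero. Take that entry as $v_i$.

The rows of $E$ are orthonormal at real points where $L$ has simple spectrum. By continuity, $E$ is unitary on all of $\partial\Delta$, including the points below real singularities of $C_f$.

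At $\lambda_0\in\mathbb H$, the $e_j$ freely generate a $\mathbb C\{\lambda-\lambda_0\}$-module that is stable under $\mu$. Since
$$\mathbb C\{\lambda-\lambda_0\}[\mu]/(f)=\prod_{p\text{ over }\lambda_0}\mathcal O_{C_f,p},$$
this module is a direct sum of fractional ideals $I_p$. At a smooth point $I_p=\mathcal O_{C_f,p}$, because $e$ is holomorphic and non-zero. Thus $e$ is the frame of Lemma 1 for $(I,\ell)$, and $L=\Phi(I,\ell)$.

### 2.4 The fibres of $\Phi$

Let $G_q\ge0$ be the Green function of $\Sigma$ with singularity $-\log|t_q|$ at $q$. It is zero on the other components. For $\nu\in\Lambda$ there is, up to isomorphism, exactly one pair $(\ell_\nu,b_\nu)$ such that:

- $\ell_\nu\in T$, and $b_\nu$ is a meromorphic section of $\ell_\nu$ with divisor $\nu$;
- $|b_\nu|=1$ on $\partial\Sigma$, and $b_\nu|_D$ is the framing.

Indeed, these conditions force $\log|b_\nu|=-\sum\nu_qG_q$, and this formula defines a flat metric on $\mathcal O(\nu)$. By uniqueness, the pair depends multiplicatively on $\nu$. So $\Lambda$ acts on $X\times T$ by
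$$\nu\cdot(I,\ell)=(b_\nu I,\ \ell\otimes\ell_\nu).\tag{3}$$

Multiplication by $b_\nu$ carries one normalized frame to the other, so $\Phi$ is invariant. Conversely, suppose $\Phi(I,\ell)=\Phi(I',\ell')$. The frames $e,e'$ span the same eigenline at a general point. Hence $e'=be$ for a meromorphic section $b$ of $\ell'\otimes\ell^{-1}$.

This section has no zero or pole off $S$, has modulus one on $\partial\Sigma$, and matches the framings. So $b=b_\nu$ for some $\nu$, and $I'=b_\nu I$. The fibres of $\Phi$ are therefore exactly the orbits of (3).

### 2.5 Continuity

Let $(I_k,\ell_k)\to(I,\ell)$ in $X(l)\times T$. Represent the $\ell_k$ on a fixed finite cover by convergent constant transition functions and framings. We may assume that each $\dim I_{k,p}/t^l\widetilde{\mathcal O}$ is independent of $k$.

Let $e^{(k)}$ be the normalized frames and $E_k$ their matrices. The maximum principle gives
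$$\|e^{(k)}\|\le\exp\Big(l\sum_{q\in S}G_q\Big).$$

The function $\log|\det E_k|$ is single-valued on $\Delta$, zero on $\partial\Delta$, and harmonic off a fixed finite set. Its logarithmic singularities depend only on the ramification of $\pi$ and on the dimensions just fixed. Hence $|\det E_k|=|\det E|$ for all $k$.

It follows that the $E_k^{\pm1}$ are uniformly bounded in an inner collar of $\partial\Delta$. The reflection formula $E_k(\bar\lambda)=(E_k(\lambda)^\dagger)^{-1}$ extends the $E_k$, with uniform bounds, to a fixed outer collar.

By Montel's theorem, every subsequence of $e^{(k)}$ has a further subsequence that converges near $\Sigma$, after the poles at $S$ are cleared. The limit consists of sections of $\mathcal E$, since membership in $I_p$ is a closed condition on finitely many Laurent coefficients. Its determinant has modulus $|\det E|$, so it is a frame. It is orthonormal on the boundary and normalized at $D$, so it equals $e$. Thus $\Phi$ is continuous.

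Each $b_\nu$ is $t^\nu$ times a unit of $\widetilde{\mathcal O}$, and units preserve $X(l_0)$. So the compact set $X(l_0)\times T$ meets every orbit of (3). Therefore $\Phi$ induces a homeomorphism
$$(X\times T)/\Lambda\ \cong\ \chi^{-1}(f).\tag{4}$$

The same argument applies to a sequence $f_k\to f$ of hyperbolic polynomials with $C_f$ smooth. In that case $\|e^{(k)}\|\le1$. Also $|\det E_k|^2$ is the modulus of the Blaschke product of the branch points, which converges to $|\det E|^2$. Identify the surfaces outside shrinking discs around the branch points. The limit sections are bounded, so they extend over the ramification points, and we conclude as before.

Thus the maps $\Phi$ identify the two torus bundles over the hyperbolic $f$ with smooth curve. We obtain an isomorphism of local systems
$$H^1(\chi^{-1}(f);\mathbb Z)\cong H_1(\Sigma_f,D;\mathbb Z).\tag{5}$$

### 2.6 Removing the twist

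The action (3) couples the different singular points to each other and to the torus. We now remove this coupling.

Choose logarithms on a basis of $\Lambda$, and extend linearly. This lets us write the germs of $b_\nu$ at $S$ as $t^\nu\exp\xi(\nu)$, and write $\ell_\nu=\exp\eta(\nu)$, with $\xi$ and $\eta$ linear on $\mathbb R^S$. Then
$$\rho(v)(I,\ell)=\big(\exp(\xi(v))I,\ \ell\otimes\exp\eta(v)\big)$$
is an action of $\mathbb R^S$ on $Y=X\times T$. It commutes with the $t^\nu$ and preserves every $X(l)\times T$. On that set it is the restriction of a smooth action on a product of Grassmannians and $T$. The action (3) is $y\mapsto\rho(\nu)t^\nu y$.

**Lemma 2.** *There is a homeomorphism $\psi$ of $Y$ with $\psi(t^\nu y)=\rho(\nu)t^\nu\psi(y)$ for all $\nu\in\Lambda$.*

*Proof.* Let $\Lambda$ act on $Y\times[0,1]$ by $\nu\cdot(y,s)=(\rho(s\nu)t^\nu y,s)$. Choose a compactly supported, locally Lipschitz function $\beta\ge0$ on $X$ that is positive on $X(l_0)$. Pull it back to $Y\times[0,1]$ and set
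$$m(w)=\frac{\sum_\nu\nu\,\beta((-\nu)\cdot w)}{\sum_\nu\beta((-\nu)\cdot w)}\in\mathbb R^S.$$
The sums are locally finite and the denominator is positive. So $m$ is locally Lipschitz, and $m(\nu\cdot w)=m(w)+\nu$.

Let $V_v$ be the vector field generating $s\mapsto\rho(sv)$. Consider the equation
$$\dot y=V_{m(y,s)}(y),\qquad0\le s\le1.$$
On each $X(l)\times T$, extend $m$ to a Lipschitz function on the ambient compact manifold. Solutions exist for all $s$, are unique, and depend continuously on initial data. They stay in $\rho$-orbits, so they do not depend on the extension. Hence the time-one map $\psi$ is a homeomorphism of $Y$.

If $y(s)$ is a solution, then $z(s)=\rho(s\nu)t^\nu y(s)$ satisfies
$$\dot z=V_{\nu+m(y,s)}(z)=V_{m(z,s)}(z).$$
So $z$ is a solution too. Evaluating at $s=0$ and $s=1$ proves the lemma. ∎

By (4) and Lemma 2,
$$\chi^{-1}(f)\cong(X/t^\Lambda)\times T=\prod_p\mathcal J(C_f,p)\times T.$$
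This proves Theorem A. The same lemma shows that the homeomorphism type of $\mathcal J(C,p)$ does not depend on the coordinates $t_q$. ∎

## 3. Proofs of Theorem B and Corollary C

Put $A=\mu-L$. Write $U\sim U'$ if $U-U'=\xi A+A\eta$ for some matrices $\xi,\eta$ over the ring in question. Let $R_p=\mathcal O_{\mathbb C^2,p}$.

**Lemma 3.** *Suppose $C_f$ has no real singular point. Let $\dot f\in T\mathcal B$. For each $p\in\operatorname{Sing}^+C_f$, let $\dot A_p\in\operatorname{Mat}_n(R_p)$ satisfy*
$$\operatorname{tr}(\operatorname{adj}(A)\dot A_p)\equiv\dot f\pmod f.$$
*Then some $\dot L\in T_L\mathcal P$ has $d\chi(\dot L)=\dot f$ and $-\dot L\sim\dot A_p$ at every such $p$.*

*Proof.* Write $U^*(\lambda,\mu)=U(\bar\lambda,\bar\mu)^\dagger$, so that $A^*=A$. Set $\dot A_{\bar p}=\dot A_p^*$. We now have data at all singular points.

Let $\mathcal N=\operatorname{Mat}_n(\mathbb C[\lambda,\mu])/\!\sim$, and consider the module map
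$$\tau:\mathcal N\to\mathbb C[\lambda,\mu]/(f),\qquad\tau(U)=\operatorname{tr}(\operatorname{adj}(A)U).$$
At a smooth point of $C_f$, the matrix $A$ is equivalent to $\operatorname{diag}(f,1,\dots,1)$, so $\tau$ is an isomorphism there. Thus its kernel and cokernel have finite length. They are the direct sums of the corresponding analytic modules at the singular points.

By hypothesis $\dot f$ vanishes in the cokernel, so it has a preimage. After correcting by an element of the kernel, this preimage equals the class of $\dot A_p$ at every singular point.

Since $\mu U\sim LU$, the preimage has a representative $Y(\lambda)$ independent of $\mu$. Then $\operatorname{tr}(\operatorname{adj}(A)Y)=\dot f$ exactly, because both sides have degree $<n$ in $\mu$.

Suppose $Y$ has degree $m\ge d$ and leading coefficient $Y_m$. The terms of weight $m+(n-1)d\ge nd$ give
$$\sum_i(Y_m)_{ii}\prod_{j\ne i}(\mu-J_j\lambda^d)=0.$$
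So $Y_m$ has zero diagonal, and $Y_m=[J,\xi]$ for some $\xi$. Subtracting $[L,\lambda^{m-d}\xi]\sim0$ lowers the degree. We may therefore assume $\deg Y<d$.

The matrix $Y^*$ satisfies the same conditions as $Y$. Take $\dot L=-(Y+Y^*)/2$. ∎

**Proof of Theorem B.** By §2, each $\mathcal M_{L,p}$ is isomorphic to a fractional ideal, and hence to an ideal of finite colength. So $Z$ exists.

*A map to $\mathcal H_k$.* Let $\mathfrak a\subset R_p$ be the ideal of $Z$ at $p$. Under $\mathcal M_{L,p}\cong\mathfrak a/(f)$, the standard generators lift to a row $a=(a_1,\dots,a_n)$. It satisfies
$$\mathfrak a=(a_1,\dots,a_n,f),\qquad aA=fb$$
for a row $b=b_p$ over $R_p$. Then $a=b\operatorname{adj}(A)$. So $\mathfrak a$ is the ideal of maximal minors of the $(n+1)\times n$ matrix $\binom Ab$.

If such minors define a subscheme of codimension two, deforming the matrix deforms the subscheme flatly. This is a standard consequence of the Hilbert–Burch theorem [Ar]. Let $W$ be a finite-dimensional real space of perturbations $w=(w_p)$ of the rows $b_p$. The maximal minors of $\binom{\mu-L'}{b_p+w_p}$ near the points $p$ define a subscheme $Z(L',w)$ of length $k$. One of these minors is $\chi(L')$. We obtain a real-analytic germ
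$$\Psi:M\times W\to\mathcal H_k,\qquad(L',w)\mapsto(Z(L',w),\chi(L')).$$

*For suitable $W$, the differential of $\Psi$ is onto the Zariski tangent space.* A tangent vector consists of $\dot f\in T\mathcal B_0$ and flat deformations $\mathfrak a_\varepsilon\subset R_p[\varepsilon]/(\varepsilon^2)$ containing $f_\varepsilon=f+\varepsilon\dot f$.

Lift $a$ to a row $a_\varepsilon$ in $\mathfrak a_\varepsilon$. By flatness, $a_\varepsilon$ and $f_\varepsilon$ generate $\mathfrak a_\varepsilon$, and the relations lift:
$$a_\varepsilon A_\varepsilon=f_\varepsilon b_\varepsilon,\qquad A_\varepsilon=A+\varepsilon\dot A_p,\quad b_\varepsilon=b+\varepsilon\dot b.$$
Write $\det A_\varepsilon=f_\varepsilon+\varepsilon h$. Multiplying the relation by $\operatorname{adj}(A_\varepsilon)$ gives
$$\varepsilon ha=f_\varepsilon\big(b_\varepsilon\operatorname{adj}(A_\varepsilon)-a_\varepsilon\big).$$
So $f$ divides every $ha_i$. The germs $f,a_1,\dots,a_n$ have no common factor, so $h=cf$ for some $c\in R_p$. Consequently
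$$\det A_\varepsilon=(1+\varepsilon c)f_\varepsilon,\qquad b_\varepsilon\operatorname{adj}(A_\varepsilon)=(1+\varepsilon c)a_\varepsilon.$$
Thus the minors of $\binom{A_\varepsilon}{b_\varepsilon}$ generate $\mathfrak a_\varepsilon$, and the $\dot A_p$ satisfy the hypothesis of Lemma 3.

The lemma gives $\dot L$, which lies in $T_LM$ because $M$ is clean. At each $p$ we have
$$A-\varepsilon\dot L=(1+\varepsilon\xi)A_\varepsilon(1+\varepsilon\eta)$$
for some $\xi,\eta$. Invertible row and column operations preserve the ideal of minors. So, with $w_p=\dot b+b\eta$, the vector $(\dot L,w)$ maps to the given tangent vector. Let $W$ be spanned by these $w$ as the tangent vector runs through a basis.

*Conclusion.* Embed the germ of $\mathcal H_k$ in a manifold germ with the same Zariski tangent space. Then $\Psi$ is a submersion onto that manifold, with image in $\mathcal H_k$. So $\mathcal H_k$ is that manifold. The submersion theorem gives $M\times W\cong\mathcal H_k\times\mathbb R^\beta$ over $\mathcal B_0$.

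If $\dim M\ge\dim\mathcal H_k$, take a chart of $M$ centred at $L$, and restrict $\Psi$ to the graph of a generic linear map to $W$. The graph is transverse to $\ker d\Psi$. The restriction is therefore a submersion $M\to\mathcal H_k$ over $\mathcal B_0$, which gives $\alpha=0$. ∎

**Proof of Corollary C.** Write the germ as a Weierstrass polynomial of degree $n$ in $\mu$, centred at $(\lambda,\mu)=(i,0)$. Let $U(\lambda)$ be its companion matrix. By finite determinacy, there is $c\ge2$ such that the analytic type depends only on this polynomial modulo $(\lambda-i)^c$.

Reduction modulo $(\lambda-i)^c$ maps Hermitian polynomials of degree $<2c$ bijectively onto $\operatorname{Mat}_n(\mathbb C[\lambda]/(\lambda-i)^c)$. Indeed, an element of the kernel is divisible by $(\lambda^2+1)^c$, and the real dimensions agree. So for $d=2c+1$ there is $L\in\mathcal P$ with $L\equiv U$ modulo $(\lambda-i)^c$.

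Hermitian matrices with a repeated eigenvalue have real codimension three. After adding $(\lambda^2+1)^c$ times a generic constant Hermitian matrix, $L(\lambda)$ therefore has simple spectrum for all real $\lambda$. The curve then has no real singular point. For any distinct real $\epsilon_j$, the polynomial $L$ lies in a Gaudin phase space $M$ that is a product of complete flag manifolds.

By Theorem A, the fibre through $L$ has the factor $\mathcal J(C,p)$. It also contains a point whose spectral sheaf is the maximal ideal at $p$ and is free at the other points of $\operatorname{Sing}^+$. Apply Theorem B there with $Z=\{p\}$. Here $\dim M=2\dim\mathcal B_0$ and $\dim\mathcal B_0\ge5$, so $\dim\mathcal H_1\le\dim\mathcal B_0+4\le\dim M$. ∎

## 4. The Tavis–Cummings fibration

With the Pauli matrices $\sigma=(\sigma_1,\sigma_2,\sigma_3)$, the Lax matrix [BD1, EGMS] is
$$L=P(\lambda)\Big(\lambda\sigma_3+\sqrt2g(q\sigma_1-p\sigma_2)+2g^2\sum_j\frac{u_j\cdot\sigma}{\lambda-\epsilon_j}\Big).$$
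Here $n=2$ and $d=N+1$. Partial fractions give $\chi(L)=\mu^2-Q$, with $Q$ as in (1).

The polynomials (1) form an affine space $\mathcal B_0$, defined by
$$Q/P^2=\lambda^2+O(1)\ \text{ at }\infty,\qquad Q(\epsilon_j)=\big(2g^2s_jP'(\epsilon_j)\big)^2.\tag{6}$$
Its tangent space is $P\cdot\mathbb R[\lambda]_{\le N}$.

The condition $\chi(L)\in\mathcal B_0$ says three things: $L$ is traceless, the constant term of $L/P$ at infinity has no $\sigma_3$ component, and the residues of $L/P$ have the prescribed non-zero lengths. So $M=\chi^{-1}(\mathcal B_0)$ is exactly the Tavis–Cummings phase space, it is clean, and $\chi|_M=F$.

**Proposition 4.** *Let $L\in M$, and suppose $Q_0=F(L)$ is positive on $\mathbb R$. Let $k_a$ be the order of vanishing of the matrix $L$ at $a\in\mathbb H$. Put $U_0=\prod(\lambda-a)^{k_a}$ and $k=\deg U_0$. Then $F$ has corank $2k$ at $L$. Its germ there is real-analytically isomorphic to the germ at $(U_0,0,Q_0,0)$ of the projection*
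$$\{(U,V,Q):\ U\text{ divides }Q-V^2\}\times\mathbb R^{N+1-2k}\longrightarrow\mathcal B_0.$$
*Here $Q\in\mathcal B_0$, and $U,V$ are complex polynomials with $U$ monic of degree $k$ and $\deg V<k$. All choices of integers $0\le k_a\le\frac12\operatorname{ord}_aQ_0$ occur on the fibre.*

*Proof.* Put $x=\lambda-a$. The traceless matrix $x^{-k_a}L$ is non-zero at $x=0$, so it has a cyclic vector. Hence $L$ is conjugate over $\mathbb C\{x\}$ to
$$\begin{pmatrix}0&Q_0/x^{k_a}\\x^{k_a}&0\end{pmatrix}.$$
This is the matrix of multiplication by $\mu$ on the ideal $(x^{k_a},\mu)$, in the basis $x^{k_a},\mu$. The spectral sheaf is therefore locally isomorphic to this ideal. The ideals with $0\le2k_a\le\operatorname{ord}_aQ_0$ are distinguished by the order of vanishing of this matrix, and all of them occur by Theorem A.

Apply Theorem B with $Z=\{U_0=\mu=0\}$. Nearby subschemes are $\{U(\lambda)=0,\ \mu=V(\lambda)\}$, and $(U,V)$ is a chart of the Hilbert scheme. In this chart, $\mathcal H_k$ is given by $Q-V^2\equiv0\pmod U$.

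Since $U_0^2$ divides $Q_0$, the linearized equation is $\dot Q\equiv0\pmod{U_0}$, and $2k\le N+1$. The map
$$P\cdot\mathbb R[\lambda]_{\le N}\longrightarrow\mathbb C[\lambda]/(U_0)\cong\mathbb R[\lambda]/(U_0\overline U_0)\tag{7}$$
is therefore onto. So $\dim\mathcal H_k=N+1+2k\le\dim M$, and the projection has corank $2k$. ∎

**Proof of Theorem D.** The polynomial $\mu^2-Q$ is hyperbolic exactly when $Q\ge0$ on $\mathbb R$. A root of multiplicity $m$ gives a point of type $A_{m-1}$, and the normalization ramifies over it exactly when $m$ is odd. So Theorem A gives the image and the fibres.

If $Q$ in the image has a real root, that root is multiple, and by (6) it differs from all $\epsilon_j$. Then $Q-\eta P^2$ is outside the image for every $\eta>0$. So $Q$ is a boundary point of the image, hence a critical value. If $Q>0$, Proposition 4 shows that $Q$ is critical exactly when it has a multiple root. ∎

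The set of regular values is connected. Indeed, along any smooth family of polynomials with a multiple root $a\in\mathbb H$, we have $\dot Q(a)=0$. By (7) these are two independent real conditions. So the critical values in the convex open set $\{Q>0\}$ form a semialgebraic set of codimension at least two.

## 5. Proof of Theorem E

### 5.1 Existence of the parameters

Consider the quadratic differential
$$\varphi=\frac{Q(\lambda)}{P(\lambda)^2}\,d\lambda^2.$$
The second condition in (6) says that $\epsilon_j$ is a cylindrical end of the flat metric $|\varphi|$, of circumference $4\pi g^2s_j$. We build this flat surface first, and read off the $\epsilon_j$ afterwards. For the standard facts on quadratic differentials, see [S].

*Sufficiency of (2).* Let $m_1+\dots+m_l=N+1$. Choose a planar tree with vertices of valences $m_i+2$, whose edges are segments of length one and infinite rays. The number of rays is
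$$\sum_i(m_i+2)-2(l-1)=N+3.$$
The complement of the tree has $N+3$ regions, each bounded by a copy of $\mathbb R$.

Replace $N+1$ consecutive regions by Euclidean horizontal strips of widths $2\pi g^2h_0,\dots,2\pi g^2h_N$. Replace the other two by Euclidean half-planes. Attach each piece isometrically to the tree along one boundary line. The transition maps have the form $w\mapsto\pm w+\text{const}$. So $dw^2$ defines a holomorphic quadratic differential, with zeros of orders $m_i$ at the vertices.

Double this surface along its $N+1$ free boundary lines. The result is a sphere with $N+1$ ends, with an antiholomorphic reflection and a quadratic differential $\varphi$.

For $1\le j\le N$, the end between strips $j-1$ and $j$ is a half-infinite cylinder. Its circumference is $4\pi g^2(h_{j-1}+h_j)=4\pi g^2s_j$, and its axis is horizontal. It is therefore a puncture at which $\varphi=(2g^2s_j)^2\,d\zeta^2/\zeta^2$ in a suitable coordinate.

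The remaining end is complete and flat. Such an end is conformally a puncture [Hu], and completeness rules out an essential singularity of the differential [O, §9]. A quadratic differential on the sphere has degree $-4$. There are $2N+2$ zeros and $N$ double poles, so this last puncture is a pole of order six.

Choose a coordinate $\lambda$ that places this pole at $\infty$ and makes the reflection complex conjugation. Orient the real axis so that the double poles are $\epsilon_1<\dots<\epsilon_N$. Then $\varphi=\kappa\,QP^{-2}d\lambda^2$ for a constant $\kappa$. Here $Q$ is real and monic, has no real roots, and has multiplicities $m_1,\dots,m_l$ in $\mathbb H$.

The real axis is horizontal, so $\kappa>0$. A dilation makes $\kappa=1$. A real translation then gives $Q/P^2=\lambda^2+O(1)$. Thus (6) holds, and $Q$ is a value of $F$ by Theorem D. For equal spins, take every $h_j=s_1/2$.

*Necessity of (2).* Suppose $Q_*$ satisfies (6). The $N+1$ real intervals between the poles are horizontal trajectories, so no trajectory joins $a$ to $\bar a$. A trajectory from $a$ to itself would bound a flat disc with one corner, contradicting Gauss–Bonnet. So there are no saddle connections.

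The trajectory structure theorem [S] now says that the trajectories from the zeros cut the sphere into horizontal strips and half-planes, with a zero on each boundary line. The pole of order six accounts for four half-planes.

The piece containing a real interval is invariant under conjugation. It must therefore be a strip with that interval as its middle line. This gives $N+1$ different strips, and two of the half-planes lie in $\mathbb H$. These pieces use all $N+3$ sectors at $a$, so there are no others.

Write the widths of the strips, in order, as $4\pi g^2h_0,\dots,4\pi g^2h_N$. Exactly the strips $j-1$ and $j$ end at $\epsilon_j$. Their widths add up to the circumference $4\pi g^2s_j$, which is (2). This proves part 1.

### 5.2 The normal form

The statements about the fibre and the coranks follow from Theorem D and Proposition 4. For the topological normal form we use the vector field method for weighted homogeneous germs; compare [Da].

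Put $x=\zeta(\lambda-a)$, where $|\zeta|=1$ will be chosen below. For $Q$ near $Q_*$, factor $Q=R_Q(x)\,\upsilon_Q(x)$. Here $R_Q$ is monic of degree $N+1$ with roots near $0$, and $\upsilon_Q(0)\ne0$. Put $y=\mu/\sqrt{\upsilon_Q}$. By Proposition 4, at a point of corank two the map $F$ is real-analytically the projection
$$\{(x,y,Q):\ y^2=R_Q(x)\}\times\mathbb R^{N-1}\longrightarrow\mathcal B_0.\tag{8}$$

*Coordinates on the base.* Let $\mathcal V$ be the real vector space of polynomials $c=\sum_{0\le j\le N/2}c_jx^j$ with complex coefficients, where $c_{N/2}$ is required to be real if $N$ is even. It has dimension $N+1$. Let $c(Q)\in\mathcal V$ be the truncation of $R_Q$, taking the real part of the middle coefficient if $N$ is even.

At $Q_*$ we have $\dot R\equiv\dot Q/\upsilon\pmod{x^{N+1}}$. By the surjectivity of (7), the coefficients $c_j$ with $j<N/2$ define a submersion. For odd $N$ they are therefore coordinates.

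For even $N$, the kernel of their differential is spanned by $\dot Q=P\,(\lambda-a)^{N/2}(\lambda-\bar a)^{N/2}$. On this vector, the coefficient of $x^{N/2}$ in $\dot R$ is non-zero. Choose $\zeta$ to make it real.

In both cases $Q\mapsto c(Q)$ is a local real-analytic diffeomorphism. Write $R_Q=x^{N+1}+c+\varrho(c)$.

*Rescaling.* Let $t>0$ act on polynomials by $(t\cdot c)(x)=t^{N+1}c(x/t)$, so that $c_j$ has weight $N+1-j$. Let $\mathbb S$ be the unit sphere of coefficients in $\mathcal V$. For $c\in\mathbb S$ and small $t$, put
$$R_{t,c}=x^{N+1}+c+t^{-1}\cdot\varrho(t\cdot c).$$
This family extends analytically to $t=0$, with $R_{0,c}=x^{N+1}+c$. To see this, note that $\varrho(0)=0$, and that the coefficients of $x^j$ with $j>N/2$ have smaller weight than every coordinate on $\mathcal V$. For even $N$, the remainder $\varrho$ also has an imaginary middle coefficient. By the choice of $\zeta$ it has no term linear in $c_{N/2}$, so all its terms have weight greater than $N/2+1$.

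*Transversality.* Let $R=x^{N+1}+c$ with $c\in\mathbb S$. The remainders $\alpha R'\bmod R$, for $\alpha\in\mathbb C[x]_{\le N}$, are exactly the multiples of $\gcd(R,R')$ of degree $\le N$.

One of them is $(N+1)R-xR'$. This is the generator of the weighted scaling at $c$. It is a non-zero element of $\mathcal V$, transverse to $\mathbb S$. In particular, $\deg\gcd(R,R')\le N/2$. All complex polynomials of degree $<N/2$ lie in $\mathcal V$. Hence
$$T_c\mathbb S+\{\alpha R'\bmod R\}=\mathbb C[x]_{\le N}.$$

By compactness, the corresponding linear map for $R_{t,c}$ stays onto for $0\le t\le t_0$, with $t_0>0$ small. Choose a smooth right inverse. We obtain a vector field $v(t,c)$ on $\mathbb S$ and polynomials $\alpha,\beta$, depending smoothly on $(t,c)$, such that
$$(\partial_t+\partial_v)R_{t,c}=\alpha R_{t,c}'-\beta R_{t,c}.$$

*Integration.* Let $\theta(x)$ be smooth, compactly supported, and equal to $1$ on a neighbourhood of all roots of all $R_{t,c}$. Solve
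$$\dot c=v,\qquad\dot x=-\theta\alpha,\qquad\dot y=\gamma y,\qquad\text{where }\ 2\gamma=(1-\theta)\,\alpha\frac{R_{t,c}'}{R_{t,c}}-\beta.\tag{9}$$
The function $\gamma$ is smooth. It is bounded, because for large $x$ we have $2\gamma=(\partial_t+\partial_v)R_{t,c}/R_{t,c}=O(1/x)$. So the flow exists for $0\le t\le t_0$. Along solutions,
$$\frac d{dt}\big(y^2-R_{t,c}(x)\big)=2\gamma\,\big(y^2-R_{t,c}(x)\big).$$

Let $(c(t),x(t),y(t))$ be the solution starting from $(c,x,y)$ at time $0$. Define
$$\big(t\cdot c,\ tx,\ t^{(N+1)/2}y\big)\longmapsto\big(t\cdot c(t),\ tx(t),\ t^{(N+1)/2}y(t)\big).$$
This is a homeomorphism over a punctured neighbourhood of $0$ in $\mathcal V$, and it covers a homeomorphism of that neighbourhood. It carries the hypersurface $y^2=x^{N+1}+c$ onto the hypersurface $y^2=x^{N+1}+c+\varrho(c)$.

The map preserves $t$. Uniformly, it moves the second coordinate by $O(t^2)$ and multiplies the third by $1+O(t)$. The same is true of its inverse. So both extend continuously by the identity over $0\in\mathcal V$.

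Thus (8) is topologically equivalent to the projection $\{y^2=x^{N+1}+c(x)\}\times\mathbb R^{N-1}\to\mathcal V$. Solving for $c_0$ gives the normal form in part 2.

### 5.3 Monodromy

A regular value $Q$ has $N+1$ distinct roots in $\mathbb H$, and $\Sigma$ is the double cover of $\Delta$ branched at these roots. By (5), the monodromy factors through the action of $B_{N+1}$ on $H_1(\Sigma,D;\mathbb Z)$.

Let $x_1,\dots,x_{N+1}$ be standard loops around the roots, based at $\infty$. Their lifts $\gamma_j$ from $\infty_1$ to $\infty_2$ form a basis of $H_1(\Sigma,D;\mathbb Z)$. The lift of $x_j$ starting at $\infty_2$ has class $-\gamma_j$.

Artin's generator acts by $x_j\mapsto x_jx_{j+1}x_j^{-1}$ and $x_{j+1}\mapsto x_j$. Lifting gives
$$\gamma_j\mapsto2\gamma_j-\gamma_{j+1},\qquad\gamma_{j+1}\mapsto\gamma_j.$$
These are the matrices in part 3.

It remains to realize every braid near $Q_*$. We first do so in the family $x^{N+1}+c$, $c\in\mathcal V$. For $N=1$, use $x^2+c_0$. For $N\ge2$, the family contains the complex line $x^{N+1}+x+c_0$.

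The discriminant of a general monic polynomial of degree $N+1$ has degree $N$ in $c_0$, with constant leading coefficient. On our line it has $N$ distinct zeros, because $x^{N+1}+x$ has distinct critical values. By the Zariski–van Kampen theorem, loops in this line generate the fundamental group $B_{N+1}$ of the complement of the discriminant.

Move these loops to $\mathbb S$ by weighted scaling. Transport them by (9) for a short time $t>0$, and then scale by $t$. The flow (9) preserves the number of distinct roots, so none of these steps changes the braids. The resulting loops consist of regular values of $F$ arbitrarily close to $Q_*$. This proves part 3 and completes the proof of Theorem E. ∎
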